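# Exact Discounted-Sum Properties with Two Discount Factors Are Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-sided discounted sum weights the past of a trace by powers of a factor $r$ and its future by powers of a factor $s$. We show that exact reasoning about such sums is undecidable. For $r=0.9$ and $s=0.95$, for example, no algorithm decides whether a finite-state system has a finite trace whose vector-valued discounted sum is zero. This holds for all rational $r,s$ whose denominators share two primes with non-proportional exponents. The result comes from a theorem on numeration systems. For integer bases $k,l$ with the same property, such as $10$ and $20$, it is undecidable whether a $k$-recognizable and an $l$-recognizable subset of $\mathbb N^d$ intersect. Consequently, systems of linear equations whose unknowns are sums of distinct powers of $k$ or of $l$ are undecidable. This takes the undecidability of arithmetic in two bases from first-order theories down to existential conjunctions. For bases with the same prime divisors we obtain a dichotomy: these problems are decidable exactly when the bases are multiplicatively dependent.

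## 1 Introduction

A runtime monitor judges one execution. Before deploying it, one would like to know whether its specification can be met, and whether the system can ever trigger it. Cano, Henzinger, Kueffner, and Saraç [10] recently developed monitors for discounted sums with separate factors for the past and the future, and showed that exact verdicts can take unboundedly long. We ask whether exact properties of these sums can be decided at all, given unlimited time and memory. The question has three natural forms.

(i) *Target reachability:* does a finite-state system have a trace on which several discounted sums take prescribed values at the same position?

(ii) *Satisfiability:* do there exist Boolean streams whose discounted sums satisfy given linear constraints?

(iii) *Numbers in two bases:* is there a tuple of integers whose base-$k$ expansion is accepted by one finite automaton and whose base-$l$ expansion is accepted by another?

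With a single integer base, automata constructions decide all three. We prove that with two bases all three are undecidable.

**Two-Sided Targets.** Following [10], the discounted sum of a trace $w$ at a marked position $0$ is

$$
S^{r,s}(w)=\underbrace{\textstyle\sum_{i\ge1}r^i x_{-i}}_{\text{past}}+\underbrace{x_0}_{\text{present}}+\underbrace{\textstyle\sum_{i\ge1}s^i x_i}_{\text{future}} .
$$

On finite traces, the one-sided target problem is decidable for every rational factor [8]. The two-sided problem looks only slightly harder, because the past and the future interact through one control state and one vector equation. We show that this interaction is enough to simulate a counter machine.

**Numbers in Two Bases.** The past and the future of a trace are expansions of numbers in the bases $1/r$ and $1/s$, which leads to question (iii). Cobham and Semenov [11, 16] described the sets recognizable in two independent bases. Villemaire, Bès, and Hieronymi and Schulz [17, 3, 12] proved that combining two such bases gives undecidable first-order theories. Their proofs use quantifier alternation. In contrast, the existential theory of addition with two sets of powers is decidable [13]. To our knowledge, no pair of bases was known for which the intersection problem (iii) is undecidable.

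**Synchronization by Primes.** Two automata that read the same numbers in different bases cannot communicate directly. Common prime divisors of the bases provide a substitute.

**Example 1 (Bases 10 and 20).** If the last nonzero digit of a number is odd in both bases, the number has twice as many trailing zeros in base $10$ as in base $20$. An instance is $100=(50)_{20}$. If that digit is prime to $5$ in both bases, the numbers of trailing zeros agree. An instance is $400=(100)_{20}$. Each automaton checks only its own digit, yet together they enforce a linear relation between positions.

Alternating the two relations forces positions to change geometrically. This creates long runs of zeros. A sufficiently long run forces the two automata to split a number into the same two summands, after which the relations can be used again. By induction, both automata read a fixed number of integers as the same unbounded sequence of blocks. We run a counter machine on the positions of these blocks.

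**Contributions.** Call $(k,l)$ *skew* if $k$ and $l$ have two common primes with non-proportional exponents. We prove:

1. Undecidability of the intersection problem for recognizable relations in every skew pair of bases, in a fixed dimension and with one relation fixed.
2. Undecidability of the two-sided target problem for all rational discount factors with skew denominators.
3. Undecidability of linear systems over discounted sums of Boolean streams, and over sums of distinct powers of two integers.
4. A decidability dichotomy for integer bases with the same prime divisors.

We do not settle the scalar case, the bases $2$ and $3$, or the classical one-factor target problem on infinite words. Appendix A discusses these limits.

## 2 Exact Discounted Properties

### 2.1 Sums and Expansions

We write $v_p$ for the $p$-adic valuation. Two positive numbers $x,y$ are *multiplicatively dependent* if $x^i=y^j$ for some integers $i,j\ge1$.

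**Definition 2 (Skew pair).** Integers $k,l\ge2$ form a *skew pair* if there are primes $p,q$, each dividing both $k$ and $l$, such that

$$
v_p(k)/v_p(l)\ne v_q(k)/v_q(l).
$$

The pairs $(6,12)$, $(10,20)$, and $(10,60)$ are skew. Both members of a skew pair are at least $6$. If $k$ and $l$ have the same prime divisors, they are skew exactly when they are multiplicatively independent.

**Targets.** A *model* is a finite automaton accepting finite words over a finite set $\mathcal R\subset\mathbb Z^d$, each with one marked position. The *two-sided target problem* for $(r,s)$ asks, given a model and $z\in\mathbb Z^d$, whether $S^{r,s}(w)=z$ for some accepted $w$.

**Linear systems.** For $\theta>0$, let $\mathrm{Fin}_\theta$ be the set of sums $\sum_{i\ge0}b_i\theta^i$ with $b_i\in\{0,1\}$ and finitely many $b_i$ nonzero. For $\theta<1$, let $\mathrm{Inf}_\theta$ be the set obtained by dropping the finiteness condition. These are the values of one-sided discounted sums of Boolean streams. A *linear system over* two sets is a finite list of linear equations with rational coefficients and constants, in which each unknown is declared to range over one of the two sets.

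**Expansions.** A *base* is a rational $\beta=k/a>1$ in lowest terms. Its digits are $0,\dots,k-1$. We use one side of the radix point at a time:

- on the *integer side*, $\chi=+1$ and the set of positions is $J=\{0,1,2,\dots\}$;
- on the *fractional side*, $\chi=-1$ and $J=\{-1,-2,\dots\}$.

The integer side is used only with integer bases. An *expansion* of $x$ is a finite sum $x=\sum_{j\in J}x_j\beta^j$ with digits $x_j$. Expansions are unique: at the lowest position where two of them differ, the difference of the digits would lie in $k\mathbb Z[1/a]$ and hence be divisible by $k$. The words "lowest" and "highest" always refer to the usual order on $\mathbb Z$.

A word over $\{0,\dots,k-1\}^d$, read away from the radix point, denotes a vector of $d$ numbers. A set of vectors is *$\beta$-recognizable* if it is the set of values of a regular language. On the integer side this is the usual notion [9].

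### 2.2 Main Results

**Theorem 3 (Two bases).** *Let $\beta,\beta'$ be bases whose numerators form a skew pair. Fix the fractional side, or either side if both bases are integers. There are a dimension $d$ and a $\beta'$-recognizable set $Y$ of $d$-vectors such that the following problem is undecidable: given an automaton for a $\beta$-recognizable set $X$ of $d$-vectors, is $X\cap Y$ nonempty?*

**Theorem 4 (Discounted sums).** *Let $r,s\in(0,1)$ be rationals whose denominators form a skew pair. The following problems are undecidable.*

1. *The two-sided target problem for $(r,s)$, in a fixed dimension and with target $0$.*
2. *Solvability of linear systems over $\mathrm{Fin}_r$ and $\mathrm{Fin}_s$.*
3. *If $r,s<1/3$, solvability of linear systems over $\mathrm{Inf}_r$ and $\mathrm{Inf}_s$ in which strict inequalities are also allowed.*

**Theorem 5 (Sums of distinct powers).** *For every skew pair $(k,l)$, solvability of linear systems over $\mathrm{Fin}_k$ and $\mathrm{Fin}_l$ is undecidable. In particular, the existential theory of $(\mathbb N;0,1,+,\mathrm{Fin}_k,\mathrm{Fin}_l)$ is undecidable.*

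Some arithmetic hypothesis is necessary. The following cases are decidable by standard methods.

**Proposition 6.** *The two-sided target problem is decidable for rationals $r,s\in(0,1)$ that are multiplicatively dependent or have coprime denominators.*

**Corollary 7 (Dichotomy).** *Let $k,l\ge2$ have the same prime divisors. For the bases $k,l$ and the factors $1/k,1/l$, each problem in Theorems 3–5 is decidable in all dimensions if $k$ and $l$ are multiplicatively dependent, and undecidable otherwise.*

## 3 Order Schemes

Throughout Sections 3 and 4, fix bases $\beta=k/a$ and $\beta'=l/a'$, a side $\chi$, and primes $p,q$ as in Theorem 3. We call $p$, $q$, and $\infty$ *types*, and set

$$
\sigma_p=\frac{v_p(k)}{v_p(l)},\qquad
\sigma_q=\frac{v_q(k)}{v_q(l)},\qquad
\sigma_\infty=\frac{\log\beta}{\log\beta'},\qquad
\rho=\frac{\sigma_p}{\sigma_q}.
$$

Name the primes so that $b:=\rho^\chi>1$. Multiplication by $\rho$ then increases every nonzero position, on either side.

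A block of type $\tau$ will have a position $n$ in base $\beta$ and a position close to $\sigma_\tau n$ in base $\beta'$. Each automaton can compare the positions that it sees. The next definition isolates these two kinds of comparison.

**Definition 8 (Order scheme).** An *order scheme* consists of a finite set $V$ of variables, a type $\tau(v)$ for each $v\in V$, and a finite alphabet $\Gamma$. Each letter carries finitely many comparisons of the forms

$$
z_{i+\delta}(u)<z_{i+\delta'}(v)\quad\text{(plain)},\qquad
\sigma_{\tau(u)}z_{i+\delta}(u)<\sigma_{\tau(v)}z_{i+\delta'}(v)\quad\text{(scaled)},
$$

where $u,v\in V$ and $\delta,\delta'\in\{0,1\}$. A *solution* of a word $\gamma_0\cdots\gamma_{T-1}$ is a family of positive reals $z_i(v)$, for $0\le i\le T$, that satisfies the comparisons of $\gamma_i$ for every $i<T$. It is *$B$-bounded* if $\rho^i/B\le z_i(v)\le B\rho^i$ for all $i$ and $v$.

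**An irrational shift.** Let $G$ be the multiplicative group generated by the quotients $\sigma_\tau/\sigma_{\tau'}$. Let $\alpha$ be the fractional part of $\log_b(\sigma_\infty/\sigma_p)$. Then $b$ and $b^\alpha$ belong to $G$.

The number $\alpha$ is irrational. Otherwise $\sigma_\infty$ would be algebraic. By the Gelfond–Schneider theorem, a quotient of logarithms of rationals greater than $1$ is rational or transcendental. So $\beta$ and $\beta'$ would be multiplicatively dependent, which would give $\sigma_p=\sigma_q$.

**Programs.** Consider six real registers. Let $\Gamma$ be the finite set of all assignments $y\gets y'+\lambda$ and all tests $y<y'+\lambda$, where $y,y'$ are registers and $\lambda\in\{0,\pm1,\pm2,\pm\alpha\}$. A word over $\Gamma$ is *feasible* if all its tests succeed from some initial valuation.

**Lemma 9.** *From a two-counter machine one can compute a regular language $\mathcal L\subseteq\Gamma^+$ that contains a feasible word exactly when the machine halts. In that case some word of $\mathcal L$ has a successful execution with all register values in $[-2,2]$.*

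The program rotates a point by $\alpha$ until it first enters a short guessed interval. This produces the same small displacement every time, and the displacement serves as the unit of the counters. Replacing each register by a lower and an upper bound then leaves only strict inequalities.

**Proposition 10.** *There are an order scheme over $\Gamma$ and a constant $B$, both independent of the machine, with the following properties. If the machine halts, some word of $\mathcal L$ has a $B$-bounded solution. If some word of $\mathcal L$ has a solution, the machine halts.*

## 4 Encoding in Two Bases

### 4.1 Blocks

Fix a constant $K\ge1$ that is at least $(k-1)\beta/(\beta-1)$ and $(l-1)\beta'/(\beta'-1)$. If the highest nonzero digit of $x$ in base $\beta$ is at position $n$, then

$$
\beta^n\le x<K\beta^n. \tag{1}
$$

The same holds for $\beta'$.

Let $x>0$ have an expansion in a given base. For $\tau\in\{p,q\}$, we say that $x$ *has type $\tau$* in that base if its lowest nonzero digit is not divisible by $\tau$. Its *$\tau$-position* is the position of that digit. Every such $x$ has type $\infty$, and its *$\infty$-position* is the position of its highest nonzero digit.

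**Lemma 11 (Positions).** *There is an integer $E$ with the following property. Suppose $x$ has type $\tau$ in both bases, with $\tau$-positions $n$ in base $\beta$ and $m$ in base $\beta'$. Then $|m-\sigma_\tau n|\le E$. If $\tau$ is a prime, then $m=\sigma_\tau n$.*

**Lemma 12 (Gaps).** *There is an integer $g\ge1$ with the following property. Let $n_0,n_1\in J\setminus\{0\}$ satisfy $n_1\ge\rho^g n_0$ and $\sigma_pn_0,\sigma_pn_1\in\mathbb Z$. Suppose $U+F=U'+F'$, where*

- *in base $\beta$, the nonzero digits of $U$ are at positions $\ge n_1$, and those of $F$ are at positions $<n_0$;*
- *in base $\beta'$, the nonzero digits of $U'$ are at positions $\ge\sigma_pn_1$, and those of $F'$ are at positions $<\sigma_pn_0$.*

*Then $U=U'$ and $F=F'$.*

**Lemma 13 (Existence of blocks).** *There is an integer $A\ge1$ with the following property. Let $\tau\in\{p,q\}$ and $n,t\in J$ satisfy $\sigma_\tau n\in\mathbb Z$, $t\ge\rho^An$, and $|n|,|t|\ge A$. Then some $x\in[\beta^t,(K+2)\beta^t]$ has type $\tau$ in both bases, with $\tau$-positions $n$ and $\sigma_\tau n$.*

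### 4.2 The Two Automata

Take the scheme of Proposition 10. Define a set of *slots* as the disjoint union $\mathcal S=V\cup\{\mathsf p,\mathsf q\}\cup\Gamma$. The two *clock slots* $\mathsf p$ and $\mathsf q$ have types $p$ and $q$. The slots in $\Gamma$ have no type.

Let $W\ge1$ be a sufficiently large integer. It is chosen in the proof of Proposition 16 and depends only on the bases, the side, and $B$. Put

$$
H=W+g+1,\qquad d=H|\mathcal S| .
$$

We view a $d$-vector as $H$ groups $x^0,\dots,x^{H-1}$, each indexed by $\mathcal S$. The steps of a computation are written into these groups in cyclic order.

**Definition 14 (Presentation).** A *presentation* of $x$ in a given base is a sequence of *frames* $F_0,\dots,F_T$ with $T\ge1$. Each frame is an $\mathcal S$-indexed vector of numbers that have expansions in that base. We require:

- **(P1)** $x^j=\sum_{i\equiv j\ (\mathrm{mod}\ H)}F_i$ for every $j$.
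- **(P2)** For every typed slot $v$, the number $F_i(v)$ has type $\tau(v)$ and a nonzero $\tau(v)$-position. Exactly one $\gamma\in\Gamma$ has $F_i(\gamma)\ne0$. It is the *letter* $\gamma_i$ of frame $i$.
- **(P3)** The $p$-positions $P_i$ of $F_i(\mathsf p)$ satisfy $P_0<\dots<P_T$. All nonzero digits of $F_i$ are at positions $\ge P_i$. If $i+W\le T$, they are also at positions $<P_{i+W}$.

Since $H>W$, frames in the same group occupy disjoint ranges of positions. Write $n_i(v)$ for the $\tau(v)$-position of slot $v$ of frame $i$ in a base-$\beta$ presentation, and $m_i(v)$ for that position in a base-$\beta'$ presentation.

Let $X$ be the set of vectors that have a base-$\beta$ presentation such that:

- **(X1)** $n_i(\mathsf q)\le n_{i+1}(\mathsf p)$ for all $i<T$;
- **(X2)** $|n_{i+\delta}(u)|<|n_{i+\delta'}(v)|$ for all $i<T$ and every plain comparison of $\gamma_i$;
- **(X3)** $\gamma_0\cdots\gamma_{T-1}\in\mathcal L$.

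Let $Y$ be the set of vectors that have a base-$\beta'$ presentation such that:

- **(Y1)** $m_i(\mathsf p)\le m_i(\mathsf q)$ for all $i\le T$;
- **(Y2)** $|m_{i+\delta}(u)|+2E<|m_{i+\delta'}(v)|$ for all $i<T$ and every scaled comparison of $\gamma_i$.

Only (X3) depends on the counter machine. The two presentations are chosen independently, and neither automaton can measure the long gaps that Lemma 12 requires. The central step is that the clock slots force these gaps anyway.

**Lemma 15 (Rigidity).** *Suppose a vector has a base-$\beta$ presentation satisfying (X1) and a base-$\beta'$ presentation satisfying (Y1). Then the two presentations have the same length and the same frames.*

**Proposition 16.** *The set $X$ is $\beta$-recognizable, effectively in $\mathcal L$, and $Y$ is $\beta'$-recognizable. If $X\cap Y\ne\emptyset$, some word of $\mathcal L$ has a solution. If some word of $\mathcal L$ has a $B$-bounded solution, then $X\cap Y\neq\emptyset$.*

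By Propositions 10 and 16, $X\cap Y$ is nonempty exactly when the machine halts. Halting of two-counter machines is undecidable [15], which proves Theorem 3.

## 5 Targets and Linear Specifications

**Targets.** Apply Theorem 3 on the fractional side with $\beta=1/r$ and $\beta'=1/s$. Build a model whose traces consist of a reversed word for some $x\in X$, a marked zero vector, and a word for some $y\in Y$ with its digits negated. Such a trace has sum $x-y$. This proves Theorem 4(1).

**Removing the automata.** A run of an automaton can be described by one Boolean stream per transition. Its consistency is then a system of linear flow equations.

**Lemma 17.** *Let $\beta$ have numerator at least $3$, let $X$ be $\beta$-recognizable on side $\chi$, and put $\theta=\beta^\chi$. One can compute a linear system over $\mathrm{Fin}_\theta$ and a rational linear map that sends its solution set onto $X$. If $\theta<1/3$, the same holds over $\mathrm{Inf}_\theta$ with one additional strict inequality.*

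Apply the lemma to $X$ and to $Y$, and equate the two linear maps. The resulting system is solvable exactly when $X\cap Y\ne\emptyset$. The fractional side gives Theorem 4(2) and (3). The integer side gives Theorem 5.

**Earliest verdicts.** The systems in Theorem 4(3) are conjunctions of linear constraints on past-only and future-only sums of distinct Boolean streams. As in [10], let a monitor start observing at time $0$, with earlier values unknown. Call it *prompt* if it reports a violation at a position exactly when no completion of its observations satisfies the specification there.

**Corollary 18.** *For $r,s$ as in Theorem 4(3), no algorithm computes prompt verdicts from a specification and an observed prefix.*

Indeed, a specification is unsatisfiable exactly when each of the finitely many possible first events yields a violation at position $0$.

## 6 Related Work

Cano et al. [10] study approximate and statistical monitoring of two-sided sums. Boker and Henzinger [7] showed that discounted-sum automata with one integral base can be determinized. Boker, Henzinger, and Otop [8] introduced the target discounted-sum problem, and Proposition 6 builds on their finite-word case. Boker and Hefetz [6] proved comparison undecidable for nondeterministic automata whose transitions choose their own integral bases. They also proved it decidable for two automata with one integral base each. Recent work studies stochastic targets [2] and reductions among universality problems [5]. In our setting, both factors are fixed, they apply to disjoint parts of the trace, and there is no minimization over runs.

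The closest results concern arithmetic in two bases. Villemaire [17] proved that the first-order theory combining the Büchi arithmetics of two independent bases is undecidable, and Bès [3] strengthened this. Hieronymi and Schulz [12] showed that any two sets recognizable in independent bases suffice, provided neither is Presburger-definable. These theorems cover all independent pairs but use quantifier alternation. Theorem 5 covers skew pairs and needs only an existentially quantified conjunction of equations.

Karimov, Luca, Nieuwveld, Ouaknine, and Worrell [13] proved that the existential theory of the ordered integers with addition and the powers of two bases is decidable. Theorem 5 shows that decidability can fail once powers are replaced by sums of distinct powers. Albayrak and Bell [1] bound the size of intersections of sparse recognizable sets.

Two of our ingredients are familiar. Lemma 12 is a Liouville-type separation argument. Storing bounded counters along an irrational rotation goes back at least to Miller's undecidability proof for timed automata with irrational constants [14]. The main new ingredient is the induction in Lemma 15.

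## Appendix A Discussion: Remaining Cases

**A single valuation ratio.** For the two-sided target problem, our results leave one kind of pair open. These are the multiplicatively independent factors whose denominators have common primes, all with the same valuation ratio. This case contains hard digit problems already in dimension one. For $(r,s)=(1/5,1/10)$, the identity $5^{-n}=2^n/10^n$ lets a model ask whether some power of two has its decimal expansion in a given regular language. On the integer side, coprime bases also remain open.

**Small dimension.** Lemma 15 uses some coordinates to certify gaps in others. It gives no result for $d=1$, and we have not tried to minimize $d$.

**Infinite streams.** Some upper bound on the factors is necessary in Theorem 4(3). For $r,s\ge1/2$, the sets $\mathrm{Inf}_r$ and $\mathrm{Inf}_s$ are intervals, as in the proper input settings of [10], and linear programming decides the problem. Parts (1) and (2) need no such bound.

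## Appendix B Exact Discounted Properties

**Proof of Proposition 6.** Write $\mathrm{val}_\lambda(u)=\sum_{i\ge1}u_i\lambda^i$. Split the model according to the transition taken at the marked position. It then suffices to decide, for two regular languages and $z\in\mathbb Z^d$, whether they contain words $u$ and $v$ with $\mathrm{val}_r(u)+\mathrm{val}_s(v)=z$.

First consider one factor $\lambda=a/k$ in lowest terms and the equation $\mathrm{val}_\lambda(u)=z$. Put $y_0=z$ and $y_j=y_{j-1}/\lambda-u_j$. The equation holds exactly when $y_{|u|}=0$. The recurrence gives $y_j\in\mathbb Z[1/a]^d$. For a solution we also have

$$
y_j=\sum_{i>j}u_i\lambda^{i-j}\in\mathbb Z[1/k]^d .
$$

So the $y_j$ are integer vectors of effectively bounded norm, and the question is reachability in a finite graph.

If $r,s$ are dependent, write $r=\lambda^i$ and $s=\lambda^j$ with $\lambda$ rational. Place the letters of $u$ at the multiples of $i$, place those of $v$ at the multiples of $j$, and add. The resulting words form a regular language, so the one-factor case applies.

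If the denominators $k,l$ are coprime, then $\mathrm{val}_r(u)=z-\mathrm{val}_s(v)$ lies in $(\mathbb Z[1/k]\cap\mathbb Z[1/l])^d=\mathbb Z^d$. It is effectively bounded. For each of its finitely many possible values, apply the one-factor case twice. ∎

**Proof of Corollary 7.** If $k,l$ are independent, they are skew and at least $6$, so Theorems 3–5 apply.

Suppose $k^i=l^j$. Proposition 6 decides the target problem. Every set in the other problems is effectively recognizable by a Büchi automaton in the common base $k^i$, by grouping digits. In one integer base, such sets of real vectors include addition and order, are effectively closed under Boolean operations and projection, and have decidable emptiness [4]. ∎

## Appendix C Order Schemes

**Proof of Lemma 9.** View the machine as a finite automaton over increments, decrements of positive counters, and zero tests. It halts if some accepted sequence of operations is executable from $(0,0)$.

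Name the registers $o,w,h,e,c_1,c_2$. Define the following regular expressions, where $\mid$ denotes choice:

$$
\begin{aligned}
\mathrm{Rot}^\pm(y)&=(y\gets y\pm\alpha)\,(y\gets y-2\mid y\gets y\mid y\gets y+2)\,(o<y+1)\,(y<o+1),\\
\mathrm{Round}^\pm(c)&=\mathrm{Rot}^+(e)\,\mathrm{Rot}^\pm(c),\\
\mathrm{Step}^\pm(c)&=(e\gets o)\,\big[\mathrm{Round}^\pm(c)\,(e<o\mid w<e)\big]^*\,\mathrm{Round}^\pm(c)\,(o<e)\,(e<w),\\
\mathrm{Init}&=(o<w)(w<o+1)(c_1\gets o)\,\mathrm{Step}^+(c_1)\,(o<h)(h<c_1)(c_1\gets o)(c_2\gets o).
\end{aligned}
$$

The language $\mathcal L$ consists of $\mathrm{Init}$ followed by an accepted sequence of operations, with these substitutions:

- an increment of $c$ becomes $\mathrm{Step}^+(c)\,(o<c)$;
- a decrement of $c$ becomes $(h<c)\,\mathrm{Step}^-(c)$;
- a zero test of $c$ becomes $(c<h)$.

The registers $o,w,h$ never change. All instructions commute with a common translation of the registers, so assume $o=0$. For $j\in\mathbb Z$, let $\langle j\alpha\rangle$ be the representative of $j\alpha$ modulo $2$ in $(-1,1)$. It exists because $j\alpha$ is never an odd integer. A successful $\mathrm{Rot}^\pm(y)$ adds $\pm\alpha$ to $y$ modulo $2$ and leaves $y$ in $(-1,1)$.

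*Soundness.* In a successful execution, $0<w<1$. Let $j_0$ be the least $j\ge1$ with $0<\langle j\alpha\rangle<w$, which exists since $\alpha$ is irrational. Put $\eta=\langle j_0\alpha\rangle$. Every successful $\mathrm{Step}^\pm(c)$ performs exactly $j_0$ rounds, and so adds $\pm\eta$ to $c$ modulo $2$. After $\mathrm{Init}$ we have $0<h<\eta$ and $c_1=c_2=0$.

We claim that a counter with value $n$ is always represented by $c=n\eta\in[0,1)$. The tests $c<h$ and $h<c$ then distinguish $n=0$ from $n\ge1$. A decrement produces $(n-1)\eta$. An increment produces either $(n+1)\eta<1$ or the negative number $(n+1)\eta-2$, and its final test excludes the latter. The claim follows by induction, so the machine halts.

*Completeness.* Suppose the machine halts with all counter values at most $n_{\max}$. Choose $w\in(0,1/(n_{\max}+1))$ outside $\mathbb Z+\alpha\mathbb Z$. Define $\eta$ as above, put $h=\eta/2$, and set the other registers to $0$.

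For $j\ge1$, the number $\langle j\alpha\rangle$ is neither $0$ nor $w$. Hence every Step has a successful execution. No increment wraps around, because $n_{\max}\eta<1$. The halting computation therefore gives a feasible word, and all register values stay in $[-2,2]$. ∎

**Proof of Proposition 10.** We first allow comparisons $z<\mu z'$ with $\mu\in G$, and then eliminate the multipliers.

*Step 1: enclosures.* For each register $y$, introduce variables $y^-$ and $y^+$ of type $p$. Write

$$
z_i(y^\pm)=\rho^i\,b^{\,Z_i(y^\pm)} .
$$

Regard each instruction as updating every register $y$ by some assignment $y\gets y'+\lambda$, with $y\gets y$ for unchanged registers. For every $y$, give the instruction the comparisons

$$
Z_i(y^-)<Z_i(y^+),\qquad
Z_{i+1}(y^-)<Z_i(y'^-)+\lambda,\qquad
Z_i(y'^+)+\lambda<Z_{i+1}(y^+).
$$

A test $y<y'+\lambda$ also carries $Z_i(y^+)<Z_i(y'^-)+\lambda$. In terms of $z$, each comparison has the form $z<\mu z'$ with $\mu\in G$ independent of $i$.

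Given a solution, start each register $y$ strictly between $Z_0(y^-)$ and $Z_0(y^+)$, and execute the word exactly. By induction, its value after $i$ instructions lies between $Z_i(y^-)$ and $Z_i(y^+)$. So all tests succeed. If the word is in $\mathcal L$, the machine halts by Lemma 9.

Conversely, take a successful execution with values $y_i\in[-2,2]$, and set $Z_i(y^\pm)=y_i\pm(i+1)\xi$. The execution is finite and its tests are strict. For small $\xi>0$, this is a solution with $|Z_i(y^\pm)|\le3$.

*Step 2: multipliers.* For each comparison $z<\mu z'$ of each letter, fix a factorization

$$
\mu=\prod_{j=1}^m\sigma_{\tau'_j}/\sigma_{\tau_j},\qquad m\ge1.
$$

Add fresh variables $u_j$ and $u'_j$ of types $\tau_j$ and $\tau'_j$. Replace the comparison by the chain

$$
z<z_i(u_1),\qquad
\sigma_{\tau_j}z_i(u_j)<\sigma_{\tau'_j}z_i(u'_j)\ \ (j\le m),\qquad
z_i(u'_j)<z_i(u_{j+1})\ \ (j<m),\qquad
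z_i(u'_m)<z' .
$$

All of these are plain or scaled, and together they imply $z<\mu z'$.

Conversely, suppose $z<\mu z'$. Choose the new values in order, making the right side of each of the first $2m$ inequalities equal to $1+\xi$ times its left side. Then $z_i(u'_m)=(1+\xi)^{2m}z/\mu$, which is less than $z'$ for small $\xi\in(0,1)$. All new values are within a fixed factor of $z$. Give the value $\rho^i$ to every auxiliary variable not used at index $i$.

The alphabet $\Gamma$ is finite and independent of the machine. So the same is true of the scheme, and one bound $B$ works for all machines. ∎

## Appendix D Encoding in Two Bases

**Proof of Lemma 11.** Let $\tau$ be a prime. It divides $k$ and not $a$, so $v_\tau(\beta)=v_\tau(k)>0$. The lowest term of the expansion has valuation $nv_\tau(k)$, and all other terms have larger valuation. Hence $v_\tau(x)=nv_\tau(k)$. Likewise $v_\tau(x)=mv_\tau(l)$, so $m=\sigma_\tau n$.

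For $\tau=\infty$, inequality (1) places both $m$ and $\sigma_\infty n$ between $\log_{\beta'}x-\log_{\beta'}K$ and $\log_{\beta'}x$. Take $E=\lceil\log_{\beta'}K\rceil$. ∎

**Proof of Lemma 12.** Write $\sigma=\sigma_p$. By (1),

$$
|U-U'|=|F'-F|<K\max\{\beta^{n_0},\beta'^{\,\sigma n_0}\}. \tag{2}
$$

Suppose that $U\ne U'$.

On the integer side, $U$ and $U'$ are both multiples of $p^{n_1v_p(k)}$. Hence $|U-U'|\ge2^{n_1}\ge2^{b^gn_0}$. Since $n_0\ge1$, this contradicts (2) once $2^{b^g}\ge K\max\{\beta,\beta'^\sigma\}$.

On the fractional side, $U\in k^{n_1}\mathbb Z$ and $U'\in l^{\sigma n_1}\mathbb Z$. Hence $|U-U'|\ge(kl^\sigma)^{-|n_1|}$. Here $|n_0|\ge b^g|n_1|$ and $|n_1|\ge1$. This contradicts (2) once $\min\{\beta,\beta'^\sigma\}^{b^g}\ge Kkl^\sigma$. ∎

**Proof of Lemma 13.** Put $m=\sigma_\tau n$. Let $M$ be the positive generator of the group $k^n\mathbb Z\cap l^m\mathbb Z$. Then $v_\tau(M)=nv_\tau(k)=mv_\tau(l)$.

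*Choice of $x$.* On the integer side, put $Q=1$. We have $M\le k^nl^m$ and $t\ge b^An$, so $QM\le\beta^t$ for large $A$.

On the fractional side, put $t'=\lfloor\sigma_\infty t\rfloor$ and $Q=a^{|t|}a'^{\,|t'|}$. Here

$$
M=1/\gcd(k^{|n|},l^{|m|})\le2^{-|n|},\qquad
\log(Q\beta^{-t})=O(|t|),\qquad
|n|\ge b^A|t| .
$$

For large $A$ we again have $QM\le\beta^t$, and also $n\le t$ and $m\le t'$.

In both cases $\tau\nmid Q$. The interval $[K\beta^t,(K+2)\beta^t]$ contains two consecutive multiples of $QM$. One of them is $x=jQM$ with $\tau\nmid j$, and it satisfies $v_\tau(x)=v_\tau(M)$.

*Expansions of $x$.* We show that $x$ has expansions supported on positions $\ge n$ in base $\beta$ and $\ge m$ in base $\beta'$. On the integer side this follows from divisibility.

On the fractional side, $y=\beta^{-t}x$ lies in $k^{n-t}\mathbb Z$ and satisfies $y\ge K$. Start with the remainder $y$, and process $i=n-t,\dots,-1$ in order. The current remainder lies in $k^i\mathbb Z$. Since $\beta^i=a^{|i|}k^i$ and $a$ is invertible modulo $k$, subtracting $y_i\beta^i$ for a suitable digit $y_i$ puts it in $k^{i+1}\mathbb Z$. The total subtracted is less than $K$, so the last remainder is a nonnegative integer.

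Every nonnegative integer $c$ is a finite sum of digits times nonnegative powers of $\beta$. This follows by induction from

$$
c=(c\bmod k)+\beta\cdot a\lfloor c/k\rfloor,
\qquad a\lfloor c/k\rfloor<c\ \text{ for }c>0 .
$$

Multiplying the resulting expression for $y$ by $\beta^t$ expresses $x$ with digits at positions $\ge n$. For large $A$ we have $x<1$, so all nonzero digits are at negative positions. The same argument applies in base $\beta'$, because $\beta'^{-t'}x\in l^{m-t'}\mathbb Z$ and $\beta'^{\,t'}\le\beta^t$.

Finally, the digit at position $n$ is not divisible by $\tau$, since otherwise $v_\tau(x)>nv_\tau(k)$. The same holds at position $m$ in base $\beta'$. ∎

**Proof of Lemma 15.** Let the presentations be $F_0,\dots,F_T$ in base $\beta$ and $F'_0,\dots,F'_{T'}$ in base $\beta'$. Extend both by zero frames, and define the tails

$$
U_i=\sum_{j\ge0}F_{i+jH},\qquad U'_i=\sum_{j\ge0}F'_{i+jH}.
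$$

We prove by strong induction that $U_i=U'_i$ for all $i\ge0$.

*Consequences of one equality.* Suppose $U_i=U'_i$. We have $U_i(\mathsf p)>0$ exactly when $i\le T$, and $U'_i(\mathsf p)>0$ exactly when $i\le T'$. So $i\le T$ if and only if $i\le T'$.

Assume $i\le T$. By (P3), later frames of the same group have all their nonzero digits above those of frame $i$. In each clock slot, the tail therefore has the same lowest nonzero digit as frame $i$, at the same position. This holds in both bases. Lemma 11, applied to $U_i(\mathsf p)$ and $U_i(\mathsf q)$, gives

$$
m_i(\mathsf p)=\sigma_p\,n_i(\mathsf p),\qquad m_i(\mathsf q)=\sigma_q\,n_i(\mathsf q). \tag{3}
$$

If $i<T$, then (X1), (3), and (Y1) give

$$
n_{i+1}(\mathsf p)\ \ge\ n_i(\mathsf q)=\frac{m_i(\mathsf q)}{\sigma_q}\ \ge\ \frac{m_i(\mathsf p)}{\sigma_q}=\rho\,n_i(\mathsf p). \tag{4}
$$

Note that (3) and (4) use only the equality of the tails. They do not require $F_i=F'_i$.

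*Induction.* For $i<H$, condition (P1) gives $U_i=x^i=U'_i$.

Now let $i\ge0$, put $j=i+H-1$, and assume equality at all indices up to $j$. If $j>T$, then also $j>T'$, and $U_{i+H}=U'_{i+H}=0$.

Otherwise $j\le T$ and $j\le T'$. Put $\nu_0=n_{i+W}(\mathsf p)$ and $\nu_1=n_j(\mathsf p)$. Both are nonzero by (P2). Since $j-(i+W)=g$, inequality (4) gives $\nu_1\ge\rho^g\nu_0$. By (3), the corresponding clock positions in base $\beta'$ are $\sigma_p\nu_0$ and $\sigma_p\nu_1$. Consider the equation

$$
U_{i+H}+F_i=U'_{i+H}+F'_i .
$$

By (P3), the nonzero digits of $F_i$ are below $\nu_0$, and those of $U_{i+H}$ are above $\nu_1$. The same holds for $F'_i$ and $U'_{i+H}$ with $\sigma_p\nu_0$ and $\sigma_p\nu_1$. Lemma 12, applied in each slot, gives $U_{i+H}=U'_{i+H}$.

Thus all tails agree. Hence $T=T'$ and $F_i=U_i-U_{i+H}=F'_i$ for all $i$. ∎

**Proof of Proposition 16.**

*Recognizability.* We describe the digit words in monadic second-order logic, which effectively defines regular languages. Existentially mark the positions $P_0<\dots<P_T$, and label each $P_i$ by $i\bmod H$ and by its letter.

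Frame $i$ consists of the digits of group $i\bmod H$ at positions in $[P_i,P_{i+H})$, with no upper limit if $i+H>T$. Condition (P1) says that every nonzero digit belongs to a frame. Conditions (P2), (P3), (X1), (X2), (Y1), and (Y2) each involve a bounded number of consecutive marks. They use only digit values, lowest and highest nonzero positions, and the order of positions up to a fixed offset. Condition (X3) is a regular condition on the labels. All are therefore expressible.

*Soundness.* Let $x\in X\cap Y$. By Lemma 15, its two presentations have the same frames and hence the same letters. By (X3), the word $\gamma_0\cdots\gamma_{T-1}$ is in $\mathcal L$.

Put $z_i(v)=|n_i(v)|>0$. The plain comparisons hold by (X2). For a scaled comparison, Lemma 11 and (Y2) give

$$
\sigma_{\tau(u)}|n_{i+\delta}(u)|\le|m_{i+\delta}(u)|+E<|m_{i+\delta'}(v)|-E\le\sigma_{\tau(v)}|n_{i+\delta'}(v)| .
$$

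So $z$ is a solution.

*Completeness.* Let $z$ be a $B$-bounded solution of $\gamma_0\cdots\gamma_{T-1}\in\mathcal L$, and choose any letter $\gamma_T$. Let $N$ tend to infinity through positive integers for which

$$
P_i:=\chi N\rho^i\qquad\text{and}\qquad\sigma_pP_i
$$

are integers for all $i\le T+1$. Below, $O(1)$ refers to this limit. How large $N$ must be may depend on $z$, but the constants $W_0$ and $W$ will not.

*Step 1: positions.* Set $\nu_i(\mathsf p)=P_i$ and $\nu_i(\mathsf q)=P_{i+1}$. Then $\sigma_q\nu_i(\mathsf q)=\sigma_pP_i$. For $v\in V$, choose an integer

$$
\nu_i(v)=\chi N\rho^{W_0}z_i(v)+O(1)
$$

such that $\sigma_p\nu_i(v)$ and $\sigma_q\nu_i(v)$ are integers. For large $N$, the ratio $\nu_i(v)/P_i$ lies in $\rho^{W_0}[1/(2B),2B]$.

As $W_0$ grows, this range tends to infinity on the integer side, where $P_i>0$. It tends to zero on the fractional side, where $P_i<0$. We can therefore fix $W_0$, depending only on the bases, the side, and $B$, such that

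$$
\nu_i(v)\ge\rho^AP_i>P_i,\qquad
\sigma_\tau\nu_i(v)\ge\sigma_pP_i\quad\text{for }\tau\in\{p,q\}. \tag{5}
$$

*Step 2: frames.* We obtain the entries from Lemma 13, whose hypotheses hold for large $N$.

- For a slot $v$ of prime type, including the clock slots, use $\tau=\tau(v)$, $n=\nu_i(v)$, and $t=\lceil\rho^An\rceil$.
- For a slot $v$ of type $\infty$, use $\tau=p$, $n=P_i$, and $t=\nu_i(v)$.

Put $F_i(\gamma_i)=F_i(\mathsf p)$, and set the other letter slots to zero. Define $x$ by (P1).

*Step 3: the presentations.* For large $N$, condition (P2) holds in both bases. The clock positions are $P_i$ in base $\beta$ and $\sigma_pP_i$ in base $\beta'$, and both sequences increase strictly. By (5) and the choice of $\nu_i(\mathsf q)$, no nonzero digit of frame $i$ lies below its clock position in either base.

By (1), the highest nonzero digits of an entry are at $t+O(1)$ and $\sigma_\infty t+O(1)$, where $t$ is the parameter used for that entry. The ratio $t/P_i$ lies between two positive constants that depend only on the bases, the side, and $B$. Since $P_{i+W}=\rho^WP_i$, we can fix $W$, depending only on the same data, so that these digits lie below $P_{i+W}$ and $\sigma_pP_{i+W}$ for large $N$. This gives (P3) in both bases.

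*Step 4: the comparisons.* Conditions (X1) and (Y1) hold with equality, and (X3) holds by the choice of the word. For $v\in V$,

$$
|n_i(v)|=N\rho^{W_0}z_i(v)+O(1),\qquad
|m_i(v)|=N\rho^{W_0}\sigma_{\tau(v)}z_i(v)+O(1).
$$

The finitely many comparisons satisfied by $z$ are strict, so their margins grow linearly in $N$. Hence (X2) and (Y2) hold for large $N$, and $x\in X\cap Y$. ∎

## Appendix E Targets and Linear Specifications

**Proof of Lemma 17.** We use the following fact: two series $\sum_{i\ge0}c_i\theta^i$ with coefficients in $\{0,1,2\}$ and equal values have equal coefficients. For finite series, this is uniqueness of expansions. For infinite series with $\theta<1/3$, the first differing coefficient dominates the rest, because $2\theta/(1-\theta)<1$.

Take an automaton for $X$ with one initial state $\iota$. At each accepting state, add a *stop transition* with label zero and no target. For every transition $e$, introduce an unknown $u_e=\sum_i b_{e,i}\theta^i$.

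Order the transitions as $e_1,e_2,\dots$, and equate each partial sum $u_{e_1}+\dots+u_{e_j}$ with a fresh unknown. By the fact above and induction on $j$, these equations are solvable exactly when, for every $i$, at most one transition has $b_{e,i}=1$.

For each state $c$, add the equation

$$
\sum_{e\text{ leaving }c}u_e=\mathbf 1[c=\iota]+\theta\sum_{e\text{ entering }c}u_e .
$$

Both sides have coefficients in $\{0,1\}$, so the equation holds coefficient by coefficient. At index $0$, these equations select a transition leaving $\iota$. At index $i+1$, they select a transition leaving $c$ exactly when the transition at index $i$ enters $c$. The solutions thus correspond to the runs from $\iota$ that are infinite or end in a stop transition.

Over $\mathrm{Fin}_\theta$, infinite runs cannot occur. Over $\mathrm{Inf}_\theta$, we exclude them by requiring $\sum_{e\text{ stop}}u_e>0$. In both cases, the solutions correspond exactly to the finite accepting runs.

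Let $\ell(e)$ be the digit vector labelling $e$. The vector read by the run is $\sum_e\ell(e)u_e$ on the integer side and $\theta\sum_e\ell(e)u_e$ on the fractional side. This is the required linear map. ∎
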